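\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,hyperref}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\newcommand{\tE}{\widetilde{\mathbb{E}}}
\newcommand{\ii}{{\rm i}}
\newcommand{\rd}{\,{\rm d}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{df}[thm]{Definition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}

\title[Large deviations in every short interval]{Large deviations of the Riemann zeta function and of $L$-functions in every short interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Arguin and Creighton showed that $\log|\zeta(\frac12+\ii t)|$ exceeds $V\sim\alpha\log\log T$ on a proportion of $[0,T]$ which is at least a constant multiple of the Gaussian tail. We prove unconditionally that this holds in every interval $[T,T+H]$ with $H=T^\theta$, however small $\theta>0$ is, and that the constant may be taken to be $\big((e\theta+o(1))/(\alpha^2\log\alpha)\big)^{\alpha^2}$ as $\alpha\to\infty$. A uniform version covers $V$ up to $(\sqrt2-\varepsilon)\sqrt{\log H/\log\log H}$. The proof uses no moment of the zeta function, and it gives a lower bound of Gaussian order for cuspidal automorphic $L$-functions of every degree.
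\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By a theorem of Selberg \cite{Sel}, the values of $\log|\zeta(\frac12+\ii t)|$ at height $T$ are asymptotically Gaussian with variance $\frac12\log\log T$. Hagen and Heap \cite{HH} have recently shown that the Gaussian asymptotic for the upper tail remains valid at all levels $V=o(\log\log T)$. At the levels $V\sim\alpha\log\log T$, which govern the moments, Radziwi\l\l\ \cite{Radz} conjectured that the Gaussian tail must be multiplied by the Keating--Snaith constant $a_\alpha g_\alpha$ of \cite{KS}.

At these levels, an upper bound of Gaussian order is known for $\alpha<2$ \cite{AB23}, and for all $\alpha$ under the Riemann Hypothesis \cite{ABRo}. Following a result off the critical line in \cite{AB24}, Arguin and Creighton \cite[Theorem 1.1]{AC} proved the corresponding lower bound on $[0,T]$ for every fixed $\alpha>0$. Their constant is $\gg(C\alpha^2\log\alpha)^{-\alpha^2}$ for an unspecified $C$. Their argument needs the twisted second and fourth moments of $\zeta$, which are not available in very short intervals or for $L$-functions of high degree. We give an argument which needs neither.

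\subsection{Main results}
Throughout, $t$ is uniformly distributed in
\[
I=[T,T+H],\qquad (\log T)^2\le H\le T,
\]
and $\P$ is the corresponding probability. We denote the Gaussian tail by
\[
\Psi(V,n)=\int_V^\infty\frac{e^{-x^2/n}}{\sqrt{\pi n}}\rd x .
\]

\begin{thm}\label{thm:main}
Let $0<\theta\le1$, $H=T^\theta$, $\alpha>0$ and $V\sim\alpha\log\log T$. There is a constant $K_{\alpha,\theta}>0$ such that, for $T$ sufficiently large,
\[
\P\big(\log|\zeta(\tfrac12+\ii t)|>V\big)\ge K_{\alpha,\theta}\,\Psi(V,\log\log T).
\]
For fixed $\theta$ and $\alpha\to\infty$, one may take
\begin{equation}\label{eqn:K}
K_{\alpha,\theta}=\left(\frac{e\theta+o(1)}{\alpha^2\log\alpha}\right)^{\alpha^2}.
\end{equation}
\end{thm}

The case $\theta=1$, applied to $[T/2,T]$, gives the theorem of Arguin and Creighton with any $C>1/e$. Integrating over the levels gives the following bound for the moments.

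\begin{cor}\label{cor:moments}
For $0<\theta\le1$, $H=T^\theta$ and any real $\alpha>0$,
\[
\frac1H\int_T^{T+H}|\zeta(\tfrac12+\ii t)|^{2\alpha}\rd t\ge(K_{\alpha,\theta}+o(1))(\log T)^{\alpha^2}.
\]
\end{cor}

For comparison, the classical explicit lower bounds for the moments on long intervals \cite{CGh,Sou95} have the constants $a_\alpha/\Gamma(1+\alpha^2)$ and $2a_\alpha/\Gamma(1+\alpha^2)$. Since $\log a_\alpha=-\alpha^2\log(2e^\gamma\log\alpha)+o(\alpha^2)$ by \cite{CGo}, the constant $K_{\alpha,1}$ is larger than these by the factor $(2e^\gamma+o(1))^{\alpha^2}$.

We obtain \eqref{eqn:K} from a bound in which $\alpha$ may grow with $T$.

\begin{thm}\label{thm:uniform}
Let $0<\varepsilon<1$, and let $T$ and $\alpha$ be sufficiently large in terms of $\varepsilon$ alone. Let $(\log T)^2\le H\le T$, define $\ell>0$ by
\begin{equation}\label{eqn:ell}
4\alpha^2(\log\alpha)\sinh^2(\ell/2)=\log H,
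\end{equation}
and suppose that $\ell\ge\varepsilon$. Then
\[
\P\big(\log|\zeta(\tfrac12+\ii t)|>\alpha(\ell-\varepsilon)\big)\ge\frac{\log H}{\log T}\cdot\frac{\exp\big(-\alpha^2(\ell-1+e^{-\ell}+\varepsilon)\big)}{\sqrt{1+\ell}}.
\]
\end{thm}

Write $V=\alpha(\ell-\varepsilon)$. When $\ell\to\infty$, the exponent above is
\[
-(1+o(1))\,V^2\Big/\log\frac{\log H}{V^2\log V}.
\]
For $H=T$ and $3\le V\le\frac15\sqrt{\log T/\log\log T}$, Soundararajan \cite[Theorem 1]{Sou08} proved a bound of this shape with $10$ in place of $1+o(1)$ and with a further factor $(\log T)^{-4}$. Taking $\ell$ small and $\varepsilon=\ell^2$, we see that Theorem \ref{thm:uniform} reaches $V=c\sqrt{\log H/\log\log H}$ for every $c<\sqrt2$. The existence of values of this order in short intervals, with a smaller $c$, is due to Balasubramanian and Ramachandra \cite{BR}. On $[0,T]$, still larger values are known to occur \cite{BS,BT}.

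We do not reach the conjectured constant, which is $(\alpha\log\alpha)^{-\alpha^2}e^{O(\alpha^2)}$. The obstacle is described at the end of Section \ref{sect:weight}.

\subsection{Results for other $L$-functions}
We call $L(s)$ \emph{admissible} if it has the following properties.
\begin{itemize}
\item[(L1)] For $\re s$ large, $L(s)=\exp\big(\sum_n b(n)n^{-s}\big)$, where $b$ is supported on prime powers and $b(n)\ll n^\vartheta$ for some $\vartheta<\frac12$.
\item[(L2)] For some integer $m\ge0$, the function $(s-1)^mL(s)$ is holomorphic in $\re s>0$, and it is $\ll|s|^{O(1)}$ in $\re s\ge\frac14$.
\item[(L3)] For some $\nu>0$, and for each $k\ge2$,
\[
\sum_{p\le x}\frac{|b(p)|^2}{p}=\nu\log\log x+O(1)\quad(x\ge3),\qquad\sum_p\frac{|b(p^k)|^2\log^2p}{p^k}<\infty.
\]
\end{itemize}
Nothing is assumed about zeros or moments. The zeta function is admissible with $\nu=1$. So is $L(s,\pi)$ for every unitary cuspidal automorphic representation $\pi$ of $\mathrm{GL}_d$ over $\mathbb Q$, normalised so that any pole lies at $s=1$. Indeed, (L1) follows from the bounds of Luo--Rudnick--Sarnak and M\"uller--Speh, and (L2) from the convexity bound; see \cite[Section 2]{Jiang}. The second part of (L3) is Hypothesis H of Rudnick and Sarnak, proved for all $d$ by Jiang \cite[Theorem 1.1]{Jiang}. Given this, the first part is the Mertens estimate which comes from the simple pole of $L(s,\pi\times\tilde\pi)$.

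\begin{thm}\label{thm:L}
Let $L$ be admissible, let $A>0$, and let $T$ be sufficiently large. Uniformly for $(\log T)^2\le H\le T$ and $0\le V\le A\log\log H$,
\[
\P\big(\log|L(\tfrac12+\ii t)|>V\big)\gg_{A,L}\frac{\log H}{\log T}\,\Psi(V,\nu\log\log H).
\]
\end{thm}

For $H=T^\theta$, the right-hand side has the order of $\Psi(V,\nu\log\log T)$. The lower bound of Gaussian order therefore holds unconditionally for cuspidal $L$-functions of every degree.

\subsection{Organisation of the proof}
In Section \ref{sect:method} we deduce the theorems from three propositions.

Proposition \ref{prop:transfer}, proved in Section \ref{sect:transfer}, bounds a level set of $L$ from below by a set defined only in terms of a sum over primes. It takes the place of the twisted moments. That a leading coefficient $1$ and a growth condition can force lower bounds is a principle of Ramachandra \cite{Ram}. Subharmonicity is also used by Hagen and Heap \cite{HH}, to return to the critical line after mollifying to its right.

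Proposition \ref{prop:primes}, proved in Section \ref{sect:primes}, is a large deviation bound for the sum over primes. We truncate Taylor series on successive blocks of primes, as in the Brun--Hooley sieve and in \cite{Harper,RS,ABR}. The use of tilts which are polynomials in real parts of prime sums follows \cite{AC}.

Proposition \ref{prop:weight}, proved in Section \ref{sect:weight}, supplies the explicit constant. It is a form of the resonance method of \cite{Sou08}. Our resonator is supported on ratios of integers, a device which also gains a factor $\sqrt2$ in the work of de la Bret\`eche and Tenenbaum \cite{BT}. Appendix \ref{sect:app} contains two estimates for the random model.

\subsection{Notation}
Constants may depend on $L$, and any other dependence is shown by a subscript. We write $x_+=\max(x,0)$, and $|E|$ for the Lebesgue measure of $E$. We put
\[
c_p=\frac{|b(p)|}{\sqrt p},\qquad d_p=\sum_{k\ge2}\frac{|b(p^k)|}{p^{k/2}}.
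\]
By (L1) and (L3), we have $c_p\ll p^{\vartheta-1/2}$, $\sum_pd_p^2\log^2p<\infty$, and
\begin{equation}\label{eqn:block}
\sum_{x<p\le x^e}c_p^2\ll1\qquad(x\ge1).
\end{equation}
Hence $\sum c_p^4$ and $\sum c_p^2/\log^2p$ converge, and so does $\sum c_pd_p$ by the Cauchy--Schwarz inequality.

\section{Method of Proof}\label{sect:method}

\subsection{The partial sum and the good set}
Fix $0<\eta\le\frac1{20}$, and let $T$ be large in terms of $\eta$. Set
\[
Y=H^\eta,\qquad y=\frac3{\log Y},\qquad P(x)=\frac{y}{\pi(x^2+y^2)},\qquad S(t)=\re\sum_{n\le Y}\frac{b(n)}{n^{1/2+\ii t}}.
\]
The good set consists of the points near which $S$ rarely falls below $V+3$:
\[
G(V)=\Big\{t\in I:\ \int_\R P(x)\big(V+3-S(t+x)\big)_+\rd x\le\frac12\Big\}.
\]
It decreases as $V$ increases.

\begin{prop}\label{prop:transfer}
If $V\ge0$ and $\P(G(V))\ge H^{-1/3}$, then
\[
\P\big(\log|L(\tfrac12+\ii t)|>V\big)\gg_\eta\frac{\log H}{\log T}\,\P(G(V)).
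\]
\end{prop}

We estimate $\P(G(V))$ by comparison with the Steinhaus model. Let $(z_p)_{p\le Y}$ be independent and uniform on the unit circle, with expectation $\E$. A function of the $z_p$ is also regarded as a function of $t$, by setting $z_p=p^{-\ii t}$. A \emph{polynomial} is a linear combination of monomials $\prod_pz_p^{k_p}$ with $k_p\in\Z$. Its \emph{height} is the largest value of $\prod_pp^{|k_p|}$ which occurs. The height of a product is at most the product of the heights. We call $g=\sum_pg_p(z_p)$ \emph{additive} if each $g_p$ is a real polynomial of mean zero and height at most $Y$, and we then put
\[
\Sigma(g)^2=\sum_p\|g_p\|_\infty^2.
\]

For $2\le X\le Y$, let
\[
S_X=\re\sum_{p\le X}\frac{b(p)z_p}{\sqrt p},\qquad\Lambda(\beta)=\log\E\big[e^{\beta S_X}\big]=\sum_{p\le X}\mathfrak b(\beta c_p),
\]
where $\mathfrak b(s)=\log\E[e^{s\re z_2}]$. For $s\ge0$ we have
\begin{equation}\label{eqn:bessel}
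\mathfrak b(s)=\tfrac14s^2+O(s^4),\qquad\mathfrak b'(s)=\tfrac12s+O(s^3),\qquad0\le\mathfrak b'(s)\le1.
\end{equation}
For $x\in\R$ we decompose
\begin{equation}\label{eqn:decomp}
S(t+x)=S_X+h_x+g_x,
\end{equation}
where $h_x$ and $g_x$ are the additive functions
\begin{align*}
h_x&=\re\sum_{p\le X}\Big(\frac{b(p)(p^{-\ii x}-1)z_p}{\sqrt p}+\sum_{k\ge2,\ p^k\le Y}\frac{b(p^k)z_p^k}{p^{k(1/2+\ii x)}}\Big),\\
g_x&=\re\sum_{X<p\le Y}\ \sum_{k\ge1,\ p^k\le Y}\frac{b(p^k)z_p^k}{p^{k(1/2+\ii x)}}.
\end{align*}
The primes up to $X$ will be tilted exponentially. The larger primes will be tilted by a polynomial, which moves their sum to $w$ at a cost $e^{-\Omega}$.

\begin{df}\label{df:weight}
A \emph{weight with parameters} $(w,\Delta,\Omega)$ is a polynomial $W\ge0$ in the variables $z_p$, $X<p\le Y$, of height at most $H^{2-4\eta}$, such that $\E[W]=1$ and:
\begin{itemize}
\item[(a)] $\int_\R P(x)\,\E[W(g_x-w)^2]\rd x\le\Delta$;
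\item[(b)] there is a polynomial $Q_0\ge0$ in the same variables, of height at most $Y^2$, such that $\E[WQ_0]\le\frac1{100}$, and $W\le e^\Omega$ wherever $Q_0\le1$.
\end{itemize}
\end{df}

\begin{prop}\label{prop:primes}
There are constants $C_0,C_1,C\ge1$, depending only on $L$, with the following property. Let $\beta\ge0$ and $\kappa=\beta+C_0$, and suppose that
\begin{equation}\label{eqn:length}
C_1\kappa^2\log X\le\log Y.
\end{equation}
Put $v=\Lambda'(\beta)$ and $\Delta_0=\big(1+\sum_pd_p\min(1,\kappa c_p)\big)^2$. If there is a weight with parameters $(w,\Delta,\Omega)$, then
\[
\P\Big(\{|S_X-v|\le C\}\cap G\big(v+w-C(\Delta+\Delta_0)\big)\Big)\gg\frac{\exp\big(\Lambda(\beta)-\beta v-C\beta-\Omega\big)}{\sqrt{\log\log3X}}.
\]
\end{prop}

\subsection{Proof of Theorem \ref{thm:L}}
Take $\eta=\frac1{20}$, $n=\nu\log\log H$ and $B=2A/\nu+1$. Define $X$ by $C_1(B+C_0)^2\log X=\log Y$, so that \eqref{eqn:length} holds for $0\le\beta\le B$. Since
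\[
\E[g_x^2]\le\sum_{X<p\le Y}(c_p+d_p)^2\ll_A1,
\]
the constant $W=1$ is a weight with parameters $(0,O_A(1),0)$, where we take $Q_0=0$. We also have $\Delta_0\ll_A1$.

By \eqref{eqn:bessel} and (L3), we have $\Lambda(\beta)=n\beta^2/4+O_A(1)$ and $\Lambda'(\beta)=n\beta/2+O_A(1)$ on $[0,B]$. As $\Lambda'(0)=0$, every $v\in[0,A\log\log H+n/4]$ equals $\Lambda'(\beta)$ for some $\beta\in[0,B]$, and then
\[
\Lambda(\beta)-\beta v\ge-v^2/n-O_A(1).
\]
Apply Proposition \ref{prop:primes} with $v=V+C'j$ for the integers $1\le j\le\sqrt n$, where $C'$ is large in terms of $A$ and $L$. The resulting events are disjoint and lie in $G(V)$. Since $0\le V\ll_An$, we get
\[
\P(G(V))\gg_A\sum_{1\le j\le\sqrt n}\frac{e^{-(V+C'j)^2/n}}{\sqrt n}\gg_A\int_V^{V+\sqrt n}\frac{e^{-x^2/n}}{\sqrt n}\rd x\gg\Psi(V,n).
\]
This is at least $(\log H)^{-O_A(1)}$, so Proposition \ref{prop:transfer} applies and gives the theorem.\qed

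\subsection{Proof of Theorem \ref{thm:uniform}}\label{sect:uniform}
Now $L=\zeta$, so that $c_p=p^{-1/2}$ and $d_p\ll1/p$. Let $0<\delta<\varepsilon/10$ be sufficiently small in terms of $\varepsilon$, take $\eta=\delta/2$, and let $\alpha$ be large in terms of $\delta$. Put
\[
\lambda_0=\frac1{e^\ell-1},\qquad\lambda_1=\lambda_0+\delta^3,\qquad N=\frac{2\log\alpha}{\lambda_0},\qquad X=e^{N\lambda_1}.
\]
Then $e^{N\lambda_0}=\alpha^2$ and $\lambda_0\le1/\varepsilon\le1/(10\delta)$. Equation \eqref{eqn:ell} becomes
\begin{equation}\label{eqn:HN}
\log H=\frac{\alpha^2N}{2(1+\lambda_0)}.
\end{equation}
For $i=1,2$, write
\[
\mathscr I_i(\lambda)=\int_\lambda^\infty\frac{\rd s}{s(1+s)^i}.
\]
Direct integration gives
\begin{equation}\label{eqn:integrals}
\mathscr I_1(\lambda_0)=\ell,\qquad\mathscr I_2(\lambda_0)=\ell-1+e^{-\ell},\qquad\mathscr I_i(\lambda_0)-\mathscr I_i(\lambda_1)=\log\frac{\lambda_1}{\lambda_0}+O(\delta^3).
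\end{equation}

\begin{prop}\label{prop:weight}
With these choices, there is a weight whose parameters satisfy
\[
w=\alpha\big(\mathscr I_1(\lambda_1)+O(\delta\log\tfrac1\delta)\big),\qquad\Delta\ll_\delta\log\alpha,\qquad\Omega=\alpha^2\big(\mathscr I_2(\lambda_1)+\delta\big).
\]
\end{prop}

We choose $\beta=2\alpha$ if $\lambda_0\le\delta^2$, and $\beta=0$ otherwise. By \eqref{eqn:HN},
\[
\frac{\log X}{\log Y}=\frac{4\lambda_1(1+\lambda_0)}{\delta\alpha^2}.
\]
In the first case this is $O(\delta/\alpha^2)$ and $\kappa\le3\alpha$. In the second case it is $O_\delta(\alpha^{-2})$ and $\kappa=C_0$. So \eqref{eqn:length} holds in both cases. We claim that also in both cases
\begin{equation}\label{eqn:low}
v=\alpha\Big(\log\frac{\lambda_1}{\lambda_0}+O(\delta)\Big),\qquad\beta v-\Lambda(\beta)=\alpha^2\Big(\log\frac{\lambda_1}{\lambda_0}+O(\delta)\Big).
\end{equation}
In the second case the left-hand sides vanish and $\log(\lambda_1/\lambda_0)\le\delta$. In the first case, we use the last bound of \eqref{eqn:bessel} for $p\le\alpha^2$ and the two expansions for $p>\alpha^2$. This gives
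\[
v=\alpha\sum_{\alpha^2<p\le X}\frac1p+O\Big(\frac\alpha{\log\alpha}\Big),\qquad\Lambda(2\alpha)=\alpha^2\sum_{\alpha^2<p\le X}\frac1p+O\Big(\frac{\alpha^2}{\log\alpha}\Big),
\]
and \eqref{eqn:low} follows from Mertens' theorem.

Next, $\Delta_0\ll\log^2\alpha$. Since $\lambda_1/\lambda_0\le e^\ell$, we also have $\log\log3X\ll\ell+\log\log\alpha$. Combining \eqref{eqn:integrals}, \eqref{eqn:low} and Proposition \ref{prop:weight}, we find
\[
v+w-C(\Delta+\Delta_0)\ge\alpha(\ell-\varepsilon),\qquad\beta v-\Lambda(\beta)+C\beta+\Omega=\alpha^2\big(\ell-1+e^{-\ell}+O(\delta)\big).
\]
Proposition \ref{prop:primes} therefore gives
\[
\P\big(G(\alpha(\ell-\varepsilon))\big)\ge\frac{\exp\big(-\alpha^2(\ell-1+e^{-\ell}+\varepsilon/2)\big)}{\sqrt{1+\ell}}.
\]
This exceeds $H^{-1/3}$, because $\alpha^2(1+\ell)\ll_\varepsilon\log H/\log\alpha$ by \eqref{eqn:ell}. We conclude by Proposition \ref{prop:transfer}, whose implied constant is absorbed by the factor $e^{-\varepsilon\alpha^2/2}$.\qed

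\subsection{Proof of Theorem \ref{thm:main} and Corollary \ref{cor:moments}}
Write $n=\log\log T$. As $\log\log H=n+\log\theta$, the existence of $K_{\alpha,\theta}>0$ follows from Theorem \ref{thm:L}.

To prove \eqref{eqn:K}, fix $\varepsilon$, fix $\alpha$ large in terms of $\varepsilon$, and let $T\to\infty$. Uniformly for $a\in[\alpha/2,2\alpha]$, the solution of \eqref{eqn:ell} with $a$ in place of $\alpha$ is
\[
\ell(a)=n-\log\frac{a^2\log a}\theta+o(1).
\]
By continuity, there is $a=\alpha+o(1)$ with $a(\ell(a)-\varepsilon)=V$. For $\ell=\ell(a)$ we then have
\[
a^2(\ell-1+e^{-\ell}+\varepsilon)=V^2\,\frac{\ell-1+e^{-\ell}+\varepsilon}{(\ell-\varepsilon)^2}=\frac{V^2}n+\alpha^2\Big(\log\frac{\alpha^2\log\alpha}\theta-1+3\varepsilon\Big)+o(1).
\]
Since $\Psi(V,n)\sim e^{-V^2/n}/(2\alpha\sqrt{\pi n})$, Theorem \ref{thm:uniform} shows that we may take
\[
K_{\alpha,\theta}=\theta\left(\frac{e^{1-3\varepsilon}\theta}{\alpha^2\log\alpha}\right)^{\alpha^2}.
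\]
As $\varepsilon$ is arbitrary, \eqref{eqn:K} follows.

The theorem applies to every function $V\sim\alpha n$, so it holds uniformly for $|V-\alpha n|\le n^{2/3}$. The mean value in Corollary \ref{cor:moments} is thus at least
\[
2\alpha K_{\alpha,\theta}\int_{|V-\alpha n|\le n^{2/3}}e^{2\alpha V}\Psi(V,n)\rd V=(K_{\alpha,\theta}+o(1))e^{\alpha^2n}.\qed
\]

\section{Proof of Proposition \ref{prop:transfer}}\label{sect:transfer}

We first show that $\log|L|$ cannot stay far below $S$ near any point, wherever the zeros of $L$ may lie.

\begin{lem}\label{lem:pointwise}
For every $t\in I$,
\[
\Phi(t):=\int_\R P(x)\Big(\log|L(\tfrac12+\ii(t+x))|-S(t+x)+3\Big)_+\rd x\ge1.
\]
\end{lem}

\begin{proof}
If $g$ is holomorphic and of polynomial growth in $\re s\ge\frac12$, then
\begin{equation}\label{eqn:jensen}
\log|g(\tfrac12+y+\ii t)|\le\int_\R P(x)\log|g(\tfrac12+\ii(t+x))|\rd x.
\end{equation}
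For bounded $g$ this is standard \cite[Chapter II, Section 4]{Gar}. In general we apply it to $g(s)/s^k$ with $k$ large, and use that $\log|s|$ is the Poisson integral of its boundary values.

Let
\[
F(s)=L(s)\exp\Big(-\sum_{n\le Y}b(n)n^{-s}\Big),\qquad B(s)=(1-1/s)^m.
\]
By (L1), we have $F(s)-1\ll_YY^{-\re s}$ for $\re s$ large. Together with (L2), this shows that \eqref{eqn:jensen} applies to both $BF$ and $B\cdot(F-1)Y^{s-1/2}$. On the critical line we have $|B|=1$ and $\log|F|=\log|L|-S$. Moreover,
\[
\log|F|\le(\log|F|+3)_+-3,\qquad\log|F-1|\le(\log|F|+3)_++\log2.
\]
At $s=\frac12+y+\ii t$ we have $|B(s)|\ge\frac12$, since $t$ is large. Hence, at this point,
\[
\tfrac12\le|BF|+|B\cdot(F-1)|\le e^{\Phi(t)-3}+2Y^{-y}e^{\Phi(t)}=3e^{\Phi(t)-3}.
\]
Thus $\Phi(t)\ge3-\log6>1$.
\end{proof}

The next lemma prevents this Poisson integral from being supplied by a very small set of very large values. For $V\ge0$, put
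\[
u(z)=\big(\log|L(\tfrac12+\ii z)|-V\big)_+,\qquad E=\{t\in I:u(t)>0\}.
\]

\begin{lem}\label{lem:weak}
We have $\displaystyle\int_{I\setminus E}(P*u)(t)\rd t\ll_\eta(y|E|+1)\log T$.
\end{lem}

\begin{proof}
By (L2), the function $u$ is continuous, subharmonic and at most $M\ll\log T$ on each disc of radius $\frac14$ centred on $I$. Let $u_I=u\mathbf 1_I$ on the real line, and let $t\in[T+1,T+H-1]$. For non-real $z$ with $|z|<\frac14$, we claim that
\[
u(t+z)\le\int_\R\frac{|\im z|}{\pi|x-z|^2}\,u_I(t+x)\rd x+\frac{2M}\pi\Big|\arg\frac{1+4z}{1-4z}\Big|.
\]
Indeed, on each of the two half-discs both terms on the right are bounded, non-negative and harmonic. The first tends to $u$ on the diameter, and the second equals $M$ on the arc. The claim follows from the maximum principle.

Averaging over the circle $|z|=y$ and using subharmonicity, we obtain
\begin{equation}\label{eqn:sub}
u(t)\le(k*u_I)(t)+O(My),\qquad k(x)=\frac1\pi\int_0^\pi\frac{y\sin\varphi}{\pi|x-ye^{\ii\varphi}|^2}\rd\varphi.
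\end{equation}
The kernel $k$ is an even probability density. As $|x-ye^{\ii\varphi}|^2\le2(x^2+y^2)$, it satisfies $k\ge P/\pi$. We integrate \eqref{eqn:sub} over $E$, using instead $u\le M$ within distance $1$ of the ends of $I$. This gives
\[
\int_\R k*u_I=\int_Eu\le\int_Ek*u_I+O(My|E|+M).
\]
Subtracting the integral of $k*u_I$ over $E$, we get
\[
\int_{\R\setminus E}P*u_I\le\pi\int_{\R\setminus E}k*u_I\ll My|E|+M.
\]

It remains to treat $u-u_I$. If $x\in\R$ is at distance $r>0$ from $I$, then $u(x)\ll\log(T+r)$ and $\int_IP(t-x)\rd t\le\min(1,y/r,Hy/r^2)$. Therefore
\[
\int_IP*(u-u_I)\ll y\log(H/y)\log T\ll_\eta\log T.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:transfer}]
On the critical line,
\[
(\log|L|-S+3)_+\le u+(V+3-S)_+.
\]
Lemma \ref{lem:pointwise} thus gives $P*u\ge\frac12$ on $G(V)$. By Lemma \ref{lem:weak},
\[
|G(V)|\le|E|+2\int_{I\setminus E}P*u\ll_\eta\frac{\log T}{\log H}|E|+\log T.
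\]
The last term is at most $H^{1/2}$, whereas $|G(V)|\ge H^{2/3}$. It can therefore be discarded.
\end{proof}

\section{Proof of Proposition \ref{prop:primes}}\label{sect:primes}

\subsection{A localised tilt}
Fix a non-zero function $\psi\ge0$ whose Fourier transform $\int\psi(x)e^{-\ii\xi x}\rd x$ is smooth and supported in $[-1,1]$. Then $\psi^{(l)}(x)\ll(l+1)^8(1+x^2)^{-4}$, uniformly for $l\ge0$. Let $\phi$ be the convolution of $\psi$ with $(1+x^2)^{-3}$. Since $1+x^2\le2(1+s^2)(1+(x-s)^2)$, we have
\[
\phi(x)\asymp(1+x^2)^{-3},\qquad|\phi^{(l)}(x)|\le C_0^l\phi(x)\quad(l\ge0)
\]
for an absolute constant $C_0\ge1$. This is the constant $C_0$ of the proposition. Our tilt is
\[
f(x)=e^{\beta(x-v)}\phi(x-v).
\]
By the Leibniz rule,
\begin{equation}\label{eqn:f}
|f^{(l)}|\le\kappa^lf\quad(l\ge0),\qquad\text{and hence}\qquad f(x+s)\le e^{\kappa|s|}f(x).
\end{equation}
Write $\tE[\,\cdot\,]=\E[\,\cdot\,f(S_X)]/\E[f(S_X)]$. The next two lemmas are proved in Appendix \ref{sect:app}.

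\begin{lem}\label{lem:local}
We have $\E[f(S_X)]\gg e^{\Lambda(\beta)-\beta v}/\sqrt{\log\log3X}$ and $\tE[(S_X-v)^4]\ll1$.
\end{lem}

\begin{lem}\label{lem:additive}
Let $g=\sum_{p\le X}g_p$ be additive, and put $\mathscr A(g)=\sum_p\|g_p\|_\infty\min(1,\kappa c_p)$. For real $s$,
\[
\tE[e^{sg}]\le\exp\big(O(|s|\mathscr A(g))+\tfrac12s^2\Sigma(g)^2\big).
\]
In particular, $\tE[g^4]\ll(\mathscr A(g)+\Sigma(g))^4$.
\end{lem}

\subsection{Approximation of the tilt by polynomials}

\begin{lem}\label{lem:sandwich}
If $C_1$ is large enough, there are functions $F$ and $\mathscr B$ of $(z_p)_{p\le X}$, and real polynomials $F^\pm$ in these variables of height at most $X^{C_1\kappa^2}$, such that
\[
0\le F\le f(S_X),\qquad F^-\le F\le F^+,\qquad|F^\pm-f(S_X)|\le3\mathscr Bf(S_X),\qquad\tE[\mathscr B^2]\le10^{-4}.
\]
\end{lem}

\begin{proof}
Write $S_X=\xi_1+\dots+\xi_J$, where $\xi_j$ is the contribution of the primes $X^{e^{-j}}<p\le X^{e^{1-j}}$. Let $k_j=2\lceil C_2\kappa^2j\rceil$, with $C_2$ a large constant. For fixed $(z_p)$, define commuting operators on smooth functions of a real variable by
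\[
\mathcal U_jg(x)=\mathbf 1(\kappa|\xi_j|\le k_j)\,g(x+\xi_j),\qquad\mathcal T_jg(x)=\sum_{l<k_j}\frac{\xi_j^l}{l!}g^{(l)}(x).
\]
We use the norm $\|g\|_*=\sup_{l\ge0}\sup_x|g^{(l)}(x)|/(\kappa^lf(x))$, for which $\|f\|_*=1$. We claim that
\begin{equation}\label{eqn:ops}
\|\mathcal T_jg\|_*\le A_j\|g\|_*,\qquad\|(\mathcal U_j-\mathcal T_j)g\|_*\le\rho_j\|g\|_*,
\end{equation}
where $A_j$ and $\rho_j$ are the non-negative polynomials
\[
A_j=3\sum_{2l\le k_j}\frac{(\kappa\xi_j)^{2l}}{(2l)!},\qquad\rho_j=\Big(\frac{e^2\kappa\xi_j}{k_j}\Big)^{k_j}.
\]
To see this, put $a=\kappa|\xi_j|$ and $k=k_j$. The norm of $\mathcal T_j$ is at most $\sum_{l<k}a^l/l!$. Each odd term of the exponential series is at most the sum of its two neighbours, which gives the first bound. If $a\le k$, Taylor's theorem and \eqref{eqn:f} bound the norm of $\mathcal U_j-\mathcal T_j$ by $e^aa^k/k!\le\rho_j$. If $a>k$, then $\mathcal U_j=0$ and $\sum_{l<k}a^l/l!\le(a/k)^ke^k\le\rho_j$. This proves \eqref{eqn:ops}.

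For $0\le n\le J$ and $j>n$, set
\[
F_n=\Big(\prod_{i>n}\mathcal U_i\Big)f(0),\qquad\Phi_n=\Big(\prod_{i>n}\mathcal T_i\Big)f(0),\qquad\omega_{n,j}=\rho_j\prod_{n<i<j}A_i.
\]
We have the identity
\[
\prod_{i>n}\mathcal U_i-\prod_{i>n}\mathcal T_i=\sum_{j>n}\Big(\prod_{i>j}\mathcal U_i\Big)(\mathcal U_j-\mathcal T_j)\prod_{n<i<j}\mathcal T_i.
\]
Since the $\mathcal U_i$ preserve pointwise inequalities, \eqref{eqn:ops} gives $|F_n-\Phi_n|\le\sum_{j>n}\omega_{n,j}F_j$. Now define
\[
E_J=0,\qquad E_n=\sum_{j>n}\omega_{n,j}(\Phi_j+E_j).
\]
By descending induction, $|F_n-\Phi_n|\le E_n$, and both $\Phi_n$ and $E_n$ are polynomials in $(\xi_i)_{i>n}$ of degree at most $k_i$ in $\xi_i$.

We take $F=F_0$ and $F^\pm=\Phi_0\pm E_0$. The first two assertions hold, and the heights of $F^\pm$ are at most $\prod_jX^{k_je^{1-j}}\le X^{C_1\kappa^2}$ when $C_1$ is large in terms of $C_2$.

To bound $E_0$, we insert $\Phi_j+E_j\le F_j+2E_j$ into its definition repeatedly. This gives
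\[
E_0\le\sum_{r\ge1}\ \sum_{0<j_1<\dots<j_r}2^{r-1}\omega_{0,j_1}\omega_{j_1,j_2}\cdots\omega_{j_{r-1},j_r}F_{j_r}=\sum_{j\ge1}F_j\rho_j\prod_{i<j}(A_i+2\rho_i).
\]
The inequality $(es/k)^k\le e^s$ for $s\ge0$ shows that $\rho_j\le e^{-k_j+8\kappa|\xi_j|}$. Also $A_i\le3e^{\kappa|\xi_i|}$, and $F_j\le f(S_X)\prod_{i\le j}e^{\kappa|\xi_i|}$ by \eqref{eqn:f}. Hence $E_0\le\mathscr Bf(S_X)$, where
\[
\mathscr B=\sum_{j=1}^J5^je^{-k_j}\exp\Big(9\kappa\sum_{i\le j}|\xi_i|\Big).
\]
If $F\ne f(S_X)$, then $\kappa|\xi_j|>k_j$ for some $j$, and so $\mathscr B\ge1$. Thus $|F-f(S_X)|\le\mathscr Bf(S_X)$. As $|F^\pm-F|\le2E_0$, the third assertion follows.

Finally, for any choice of signs, $g=\sum_{i\le j}\pm\xi_i$ has $\mathscr A(g)\ll\kappa j$ and $\Sigma(g)^2\ll j$, by \eqref{eqn:block}. Summing the bound of Lemma \ref{lem:additive} over the $2^j$ choices gives
\[
\tE\Big[\exp\Big(18\kappa\sum_{i\le j}|\xi_i|\Big)\Big]\le e^{O(\kappa^2j)}.
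\]
By Minkowski's inequality, $\tE[\mathscr B^2]\le10^{-4}$ once $C_2$ is large enough.
\end{proof}

\subsection{Passing to the interval}
Let $\mu$ be the probability measure $H^{-1}\varrho((t-T)/H)\rd t$, where $\varrho$ is a fixed smooth function supported in $[0,1]$ with $0\le\varrho\le2$ and $\int\varrho=1$. Every polynomial $Q$ of height at most $H^{2-\eta}$ satisfies
\begin{equation}\label{eqn:mvt}
\Big|\int Q\rd\mu-\E[Q]\Big|\le H^{-1}\E[|Q|].
\end{equation}
Indeed, a non-constant monomial of $Q$ has the form $(n_1/n_2)^{-\ii t}$ with $n_1\ne n_2$ and $n_1n_2\le H^{2-\eta}$. Then
\[
|\log(n_1/n_2)|\ge\frac1{2\min(n_1,n_2)}\ge\tfrac12H^{-1+\eta/2},
\]
so its integral is $O_\eta(H^{-6})$ by partial integration. There are at most $H^4$ such monomials, and each coefficient of $Q$ has modulus at most $\E[|Q|]$.

Let $W$ be the given weight, and consider the positive measure
\[
{\rm d}\widetilde\mu=\frac{FW}{\E[f(S_X)]}\rd\mu.
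\]
We bound $F$ from below by $F^-$ and apply \eqref{eqn:mvt}. Since $F^-$ and $W$ are independent in the model, Lemma \ref{lem:sandwich} gives
\begin{equation}\label{eqn:mass}
\widetilde\mu(I)\ge\tE[1-3\mathscr B]-H^{-1}\tE[1+3\mathscr B]\ge\tfrac9{10}.
\end{equation}
Next, let $Q_1\ge0$ be a polynomial in $(z_p)_{p\le X}$ and $Q_2\ge0$ a polynomial in $(z_p)_{X<p\le Y}$, with $Q_1Q_2$ of height at most $Y^2$. By \eqref{eqn:length}, the height of $F^+WQ_1Q_2$ is at most $Y^3H^{2-4\eta}=H^{2-\eta}$. Hence
\begin{equation}\label{eqn:upper}
\int Q_1Q_2\rd\widetilde\mu\le(1+H^{-1})\,\tE[(1+3\mathscr B)Q_1]\,\E[WQ_2]\le2\,\tE[Q_1^2]^{1/2}\,\E[WQ_2].
\end{equation}

We apply this to each term of \eqref{eqn:decomp}. For $Z\ge2$ we have the estimates
\begin{equation}\label{eqn:shift}
\begin{gathered}
\sum_{p\le Z}c_p^2\min(1,|x|\log p)\ll\log(1+|x|\log Z),\\
\int_\R P(x)\log^2(1+|x|\log Z)\rd x\ll y\log Z.
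\end{gathered}
\end{equation}
The first follows from \eqref{eqn:block}, and the second from $P(x)\le y/x^2$. The component of $h_x$ at $p$ is bounded by $2c_p\min(1,|x|\log p)+d_p$. Therefore
\[
\mathscr A(h_x)+\Sigma(h_x)\ll\kappa\log(1+|x|\log X)+\Delta_0^{1/2}.
\]
By Lemma \ref{lem:additive}, \eqref{eqn:shift} and \eqref{eqn:length},
\[
\int_\R P(x)\,\tE[h_x^4]^{1/2}\rd x\ll\kappa^2y\log X+\Delta_0\ll\Delta_0.
\]
Now put
\[
\mathscr D(t)=\int_\R P(x)\big(S(t+x)-v-w\big)^2\rd x\le3(S_X-v)^2+3\int_\R P(x)\big(h_x^2+(g_x-w)^2\big)\rd x.
\]
From \eqref{eqn:upper}, Lemma \ref{lem:local} and Definition \ref{df:weight}, we obtain
\[
\int(S_X-v)^2\rd\widetilde\mu\ll1,\qquad\int\mathscr D\rd\widetilde\mu\ll\Delta+\Delta_0,\qquad\int Q_0\rd\widetilde\mu\le\frac1{50}.
\]
Let $C\ge6$ be a large constant and $d=C(\Delta+\Delta_0)$. By \eqref{eqn:mass} and Markov's inequality, the set
\[
\mathscr G=\{t\in I:\ |S_X-v|\le C,\ \mathscr D\le d,\ Q_0\le1\}
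\]
has $\widetilde\mu(\mathscr G)\ge\frac12$. On $\mathscr G$ we have $FW\ll e^{C\beta+\Omega}$. Hence
\[
\P(\mathscr G)\gg e^{-C\beta-\Omega}\,\E[f(S_X)],
\]
which is the required bound by Lemma \ref{lem:local}.

It remains to check that $\mathscr G\subset G(v+w-d)$. We have $d\ge6$, and $(a-d/2)_+\le a^2/(2d)$ for all real $a$. So for $t\in\mathscr G$,
\[
\int_\R P(x)\big(v+w-d+3-S(t+x)\big)_+\rd x\le\frac{\mathscr D(t)}{2d}\le\frac12.
\]
This proves Proposition \ref{prop:primes}.\qed

\section{Proof of Proposition \ref{prop:weight}}\label{sect:weight}

We keep the notation of Section \ref{sect:uniform}. Here $o(1)$ refers to $\alpha\to\infty$ with $\delta$ fixed, uniformly in $\ell$, and $\|\cdot\|_q$ is the $L^q$ norm in the Steinhaus model.

\subsection{The resonator}
Let $Z=e^{N/\delta}$. We have $\delta^3\le\lambda_1\le1/(2\delta)$. By \eqref{eqn:HN}, both $\log X$ and $\log Z$ are $\asymp_\delta\alpha^{-2}\log Y$, and in particular $Z^2\le Y$. For $X<p\le Z$, set
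\[
r_p=\frac{(1-2\delta)\alpha}{\sqrt p\,(1+N^{-1}\log p)},\qquad u_p=r_p\re z_p,\qquad n_p=\Big\lceil\frac{\log p}{\delta\log X}\Big\rceil.
\]
Unless otherwise indicated, sums and products run over these primes. Since $X=\alpha^{2\lambda_1/\lambda_0}\ge\alpha^{2+2\delta^4}$, we have $\max r_p\le\alpha^{-\delta^4}=o(1)$. Also $n_p\le K:=\lceil\delta^{-5}\rceil$, and
\[
\log p\le n_p\delta\log X\le(1+\delta)\log p.
\]

For fixed smooth $h$ on $[0,1/\delta]$, Mertens' theorem gives
\[
\sum_p\frac{h(N^{-1}\log p)}p=\int_{\lambda_1}^{1/\delta}h(\lambda)\frac{\rd\lambda}\lambda+o(1).
\]
We take $h(\lambda)=(1+\lambda)^{-1}$, $(1+\lambda)^{-2}$ and $\lambda(1+\lambda)^{-2}$, and use \eqref{eqn:HN} in the last case. For large $\alpha$, this gives
\begin{gather}
\sum_p\frac{r_p}{\sqrt p}=\alpha\big(\mathscr I_1(\lambda_1)+O(\delta\log\tfrac1\delta)\big),\label{eqn:r1}\\
\alpha^2\ll_\delta\sum_pr_p^2\le\alpha^2\mathscr I_2(\lambda_1)\ll_\delta\alpha^2,\label{eqn:r2}\\
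\frac12\sum_pr_p^2\log p\le(1-2\delta)^2\log H.\label{eqn:r3}
\end{gather}
Let $D=\lfloor\frac{1+\delta}2\sum_pn_pr_p^2\rfloor$, so that $D\ll_\delta\alpha^2$. Define
\[
R=\sum_{\mathscr S}\prod_{p\in\mathscr S}u_p,\qquad W=\frac{R^2}{\E[R^2]},
\]
where $\mathscr S$ runs over the sets of primes in $(X,Z]$ with $\sum_{p\in\mathscr S}n_p\le D$. By \eqref{eqn:r3}, the logarithm of the height of $R$ is at most
\[
D\delta\log X\le(1+\delta)^2(1-2\delta)^2\log H\le(1-\delta)\log H.
\]
So $W$ has height at most $H^{2-2\delta}=H^{2-4\eta}$.

We compare $R$ with the full product. Put $\Pi_\tau=\prod_p(1+u_pe^{\ii n_p\tau})$ and $\Pi=\Pi_0$. Then
\begin{equation}\label{eqn:cauchy}
R=\sum_{k=0}^D\frac1{2\pi}\int_0^{2\pi}\Pi_\tau e^{-\ii k\tau}\rd\tau.
\end{equation}

\begin{lem}\label{lem:resonator}
We have $\E[R^2]=(1+o(1))\prod_p(1+r_p^2/2)$. Moreover, for large $\alpha$, every additive $g=\sum_{X<p\le Y}g_p$ satisfies
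\[
\E\big[W(g-\mathfrak m(g))^2\big]\le2\Sigma(g)^2,\qquad\text{where}\quad\mathfrak m(g)=\sum_{X<p\le Z}\frac{\E[(2u_p+u_p^2)g_p]}{1+r_p^2/2}.
\]
\end{lem}

\begin{proof}
The products $\prod_{p\in\mathscr S}u_p$ are orthogonal, and $\E[u_p^2]=r_p^2/2$. Rankin's trick with $s=\delta/(2K)$ gives
\[
\frac{\|\Pi-R\|_2^2}{\|\Pi\|_2^2}\le e^{-s(D+1)}\prod_p\frac{1+e^{sn_p}r_p^2/2}{1+r_p^2/2}\le\exp\Big(\sum_p\frac{r_p^2}2\big(e^{sn_p}-1-(1+\delta)sn_p\big)\Big).
\]
Since $e^{sn_p}-1\le(1+\delta/2)sn_p$, \eqref{eqn:r2} shows that this is at most $e^{-c\alpha^2}$ for some $c=c(\delta)>0$. The first claim follows.

We have $\E[|1+u_pe^{\ii n_p\tau}|^4]=1+O(r_p^2)$. By \eqref{eqn:cauchy}, it follows that $\|\Pi-R\|_4\le e^{O_\delta(\alpha^2)}$. As $\|\Pi\|_2\ge1$, interpolation between $L^2$ and $L^4$ gives $q=q(\delta)>2$ and $c'=c'(\delta)>0$ such that
\[
\|\Pi-R\|_q\le e^{-c'\alpha^2}\|\Pi\|_2.
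\]
Under the density $\Pi^2/\|\Pi\|_2^2$, the $z_p$ are independent and $g$ has mean $\mathfrak m(g)$. Hence
\[
\|\Pi\cdot(g-\mathfrak m(g))\|_2\le\Sigma(g)\|\Pi\|_2.
\]
Let $1/q+1/q'=1/2$. Hoeffding's inequality gives $\|g\|_{q'}\ll_\delta\Sigma(g)$, while $|\mathfrak m(g)|\le3\sum_pr_p\|g_p\|_\infty\ll_\delta\alpha\Sigma(g)$. By H\"older's inequality,
\[
\|(\Pi-R)(g-\mathfrak m(g))\|_2\ll_\delta\alpha e^{-c'\alpha^2}\Sigma(g)\|\Pi\|_2.
\]
The second claim follows from the triangle inequality and the first claim.
\end{proof}

\subsection{The parameters of the weight}
We take
\[
w=\sum_p\frac{r_p}{\sqrt p\,(1+r_p^2/2)},
\]
which has the required size by \eqref{eqn:r1}. We have $\E[2u_pg_x]=r_pp^{-1/2}\cos(x\log p)$ and $\E[u_p^2g_x]\ll r_p^2/p$. By \eqref{eqn:shift}, it follows that
\[
|\mathfrak m(g_x)-w|\ll1+\alpha\log(1+|x|\log Z).
\]
Also $\Sigma(g_x)^2\ll\sum_{X<p\le Y}1/p\ll_\delta\log\alpha$. Lemma \ref{lem:resonator} and \eqref{eqn:shift} now give
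\[
\int_\R P(x)\,\E[W(g_x-w)^2]\rd x\ll_\delta\log\alpha+\alpha^2y\log Z\ll_\delta\log\alpha.
\]
This is condition (a) of Definition \ref{df:weight}.

For condition (b), define for $1\le k\le K$
\[
s_k=\frac12\sum_{n_p=k}r_p^2,\qquad U_k=\sum_{n_p=k}u_p,\qquad U_k'=\sum_{n_p=k}\Big(u_p^2-\frac{r_p^2}2\Big).
\]
The functions $U_k$ and $U_k'$ are additive, and both have $\Sigma^2\ll_\delta\alpha^2$. Since $\max r_p=o(1)$, we have $\mathfrak m(U_k)=2s_k+o(\alpha^2)$ and $\mathfrak m(U_k')=o(\alpha^2)$. Let
\[
Q_0=\alpha^{-3}\sum_{k\le K}\Big((U_k-\mathfrak m(U_k))^2+(U_k'-\mathfrak m(U_k'))^2\Big).
\]
Its height is at most $Y^2$, and $\E[WQ_0]\ll_\delta1/\alpha$ by Lemma \ref{lem:resonator}.

Suppose that $Q_0\le1$. Then $U_k=2s_k+o(\alpha^2)$ and $U_k'=o(\alpha^2)$. Expanding the logarithm, we find, uniformly in $\tau$,
\begin{align*}
\log|\Pi_\tau|&=\sum_{k\le K}\Big(U_k\cos k\tau-\frac{U_k'+s_k}2\cos2k\tau\Big)+O\Big(\sum_pr_p^3\Big)\\
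&=\sum_{k\le K}s_k\Big(\frac32-(1-\cos k\tau)^2\Big)+o(\alpha^2)\le\frac34\sum_pr_p^2+o(\alpha^2).
\end{align*}
By \eqref{eqn:cauchy} and $D\ll_\delta\alpha^2$, the same upper bound holds for $\log|R|$. On the other hand, Lemma \ref{lem:resonator} gives $\log\E[R^2]=\frac12\sum_pr_p^2+o(\alpha^2)$. Hence, by \eqref{eqn:r2},
\[
\log W\le\sum_pr_p^2+o(\alpha^2)\le\alpha^2\big(\mathscr I_2(\lambda_1)+\delta\big).
\]
This proves (b), and with it Proposition \ref{prop:weight}.\qed

\begin{rem}
The following heuristic explains the remaining gap to the conjectured constant. For $H=T^\theta$, the passage from $G(V)$ to the zeta function loses only a factor independent of $\alpha$, so the difficulty lies in the sum over primes. Tilting the primes up to $X$ with strength $\alpha$ requires a weight of height about $X^{\alpha^2}$, and \eqref{eqn:mvt} allows heights only up to $T^2$. The conjectured constant corresponds to $X$ of size about $T^{1/\alpha}$. To reach it in this way, one would need mean values of polynomials of height about $T^\alpha$.
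\end{rem}

\appendix
\section{Estimates in the Steinhaus model}\label{sect:app}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Let $\P_\beta$ be the measure with density $e^{\beta S_X-\Lambda(\beta)}$, and $\E_\beta$ its expectation. Under $\P_\beta$, the sum $S_X$ has independent summands of size $O(1)$. Its mean is $v$, and its variance $\sigma^2$ is at most $\sum_{p\le X}c_p^2\ll\log\log3X$. The third absolute moments of the centred summands add up to $O(\sigma^2)$. By the Berry--Esseen theorem, the distribution function of $S_X$ is therefore within $O(1/\sigma)$ of that of the Gaussian with the same mean and variance. It follows that, for all real $a$ and a large constant $C_3$,
\[
\P_\beta(S_X\in[a,a+1])\ll\frac1{1+\sigma},\qquad\P_\beta(|S_X-v|\le2C_3)\gg\frac1{1+\sigma}.
\]
(When $\sigma\le C_3$, the first bound is trivial and the second follows from Chebyshev's inequality.) Since $\phi(x)\asymp(1+x^2)^{-3}$, we deduce that
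\[
\E_\beta[\phi(S_X-v)]\gg\frac1{1+\sigma},\qquad\E_\beta[(S_X-v)^4\phi(S_X-v)]\ll\frac1{1+\sigma}.
\]
Both claims follow, because $\E[\,\cdot\,f(S_X)]=e^{\Lambda(\beta)-\beta v}\,\E_\beta[\,\cdot\,\phi(S_X-v)]$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:additive}]
By \eqref{eqn:f}, changing the single variable $z_p$ changes $f(S_X)$ by a factor of at most $e^{2\kappa c_p}$. This remains true after integrating out the variables $z_{p'}$ with $p'>p$. So under the tilted measure, the conditional density of $z_p$ given $(z_{p'})_{p'<p}$ lies between $e^{-2\kappa c_p}$ and $e^{2\kappa c_p}$. As $\E[g_p]=0$, the conditional mean of $g_p$ is $O(\|g_p\|_\infty\min(1,\kappa c_p))$. Hoeffding's lemma then gives
\[
\tE\big[e^{sg_p}\mid(z_{p'})_{p'<p}\big]\le\exp\Big(O\big(|s|\,\|g_p\|_\infty\min(1,\kappa c_p)\big)+\tfrac12s^2\|g_p\|_\infty^2\Big).
\]
Applying this to the primes in decreasing order proves the first claim. The second follows on taking $s=\pm(\mathscr A(g)+\Sigma(g))^{-1}$.
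\end{proof}

\end{document}
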